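\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The continuum limit of the para--Bannai--Ito Hamiltonian at all levels: the $N^{2/3}$ threshold and the exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaulac, Cramp\'e, Labriet, Morey, Rivera Valladares and Vinet proved that an eigenvector of fixed level $\ell$ of the para--Bannai--Ito Jacobi matrix $J$ tends to a little $-1$ Jacobi function, up to normalization and away from the walls and the centre. We let the level range over the whole spectrum. On $N+1$ sites, the overlap of the normalized eigenvector with its continuum counterpart is $\exp(-2\ell^3/3N^2)+o(1)$, uniformly in $\ell$. The limit thus holds in $L^2$ if and only if $\ell=o(N^{2/3})$, and the same condition is necessary and sufficient for locally uniform convergence. We find the exact order of the $L^2$ error at every level. We deduce that $J$ converges to the Scarf~I supercharge in the norm resolvent sense, with an error of exact order $N^{-\kappa}$, where $\kappa=\frac12\min(1-|b|,\mu+\frac12)$ is given by the two grid parameters, and that the evolution converges uniformly in time. The results hold for all parity classes of $N$, all values of the isospectral deformation parameter, and all $\mu>-\frac12$ and $|b|<1$.
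\end{abstract}

\tableofcontents

\section{Introduction}

The para--Bannai--Ito polynomials \cite{PBI} are orthogonal on a bi--lattice that extends to the left and to the right of a central value. Their Jacobi matrix $J$, of size $N+1$, governs the motion of a single excitation along an $XX$ spin chain. It depends on two grid parameters $\mu$, $b$ and on a deformation parameter $\alpha$. The eigenvalues form two towers, and the rank $\ell$ of an eigenvalue in its tower is its \emph{level}. An eigenvalue of given level stays in place as $N$ grows in a residue class modulo $4$, so its eigenvector can be followed to the limit.

This was done by Beaulac, Cramp\'e, Labriet, Morey, Rivera Valladares and Vinet \cite{Scarf}. Their main result \cite[Prop.~1]{Scarf} concerns $\alpha=\half$, $\mu\ge0$, $N\equiv1\pmod 4$ and a fixed level. It states that some multiple of the eigenvector converges to a little $-1$ Jacobi function \cite{VZm1}, uniformly on compact sets that avoid the two walls and the centre. The other residues are treated in \cite[\S6]{Scarf}. The limiting functions are the eigenfunctions of the Scarf~I supercharge with reflections of \cite{PVZ}. The proof passes to the limit in hypergeometric series of fixed length. It does not reach growing levels, and it gives no convergence in norm, either of the vectors or of the operators. We therefore ask: \emph{how much of the spectrum does the continuum model describe, and with what error?} The answer has three parts.

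First, the model describes exactly the levels $\ell=o(N^{2/3})$. The overlap between the discrete and the continuum eigenstates is $\exp(-2\ell^3/3N^2)+o(1)$ throughout the spectrum. We also determine the $L^2$ error on the whole interval, up to constant factors, at every level (Theorem~\ref{thm:L2}).

Second, the threshold is the same for the locally uniform convergence considered in \cite{Scarf}. No choice of normalization, and no restriction to a smaller interval, can move it. Beyond the threshold the eigenvector acquires an additional phase, which we compute (Theorem~\ref{thm:local}).

Third, the operators converge in the norm resolvent sense, at an exact rate. Because the eigenvalues carry no error, the evolution converges uniformly over all times (Theorem~\ref{thm:op}).

The starting point is that an eigenvector, read as a function of the site, is an explicit profile times a Bannai--Ito polynomial of degree $\ell$. Its scalar product with the sampled little $-1$ Jacobi polynomial is then a ratio of leading coefficients. We take the Bannai--Ito operator and recurrence from \cite{TVZ}, where limits to the $-1$ Jacobi polynomials at fixed degree are also discussed. That each sublattice carries a Bannai--Ito module is shown in \cite{Para}. The passage between the two parities of $N$ is the Geronimus transformation of \cite{PBI}, and the deformation is that of \cite{GTVZ}.

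At $b=0$ our polynomials are Hahn polynomials. These were compared with the Jacobi polynomials for degrees $O(\sqrt N)$ by Sharapudinov \cite{Sha}, and their asymptotics for degrees proportional to $N$ are given in \cite{BKMM,LW}. Pasechnyuk-Vilensky and Tak\'a\v{c} \cite{PT} recently proved trace norm convergence of embedded inverses for another family of persymmetric matrices, with a second--order limit, also by means of Gram matrices. Norm resolvent limits of translation invariant lattice Dirac operators are studied in \cite{CGJ}. We use none of these last results.

The model and its limit are set up in \S\ref{sec:model}, and the theorems are stated in \S\ref{sec:results}. For odd $N$ and $\alpha=\half$, \S\ref{sec:BI} gives the eigenvectors exactly and \S\ref{sec:mean} estimates them in mean square. Section~\ref{sec:other} transfers these estimates to all $N$ and $\alpha$. The phase is computed in \S\ref{sec:phase}, the lower bounds are proved in \S\ref{sec:lower}, and the operators are treated in \S\ref{sec:op}. Appendix~\ref{app} contains the facts on special functions that we need.

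\section{The para--Bannai--Ito Hamiltonian and its limit}
\label{sec:model}

Fix $\mu>-\half$, $|b|<1$ and $0<\alpha<1$. Put $j=\lfloor N/2\rfloor$, $M=j+1$ and $h=1/M$. For $0\le n\le2j$ and $t=n-j$ let
\begin{equation}
\label{eq:AC}
A_n=-\tfrac14(L_n-t)(1+f_n),\qquad C_{n+1}=-\tfrac14(L_n+t)(1-f_n),
\end{equation}
except that $A_j$ and $C_{j+1}$ carry the extra factors $2\alpha$ and $2(1-\alpha)$. Here $L_n=M+2\mu$ for even $n$ and $L_n=M$ for odd $n$, while $f_n=b/t$ for odd $t$ and $f_n=0$ for even $t$. All the numbers \eqref{eq:AC} are negative. Define a $(2j+2)\times(2j+1)$ matrix $\LL$ by
\[
(\LL^Tp)_n=\sqrt{-A_n}\,p_n+\sqrt{-C_{n+1}}\,p_{n+1},
\]
and set, with $\rho=\tfrac14(b-2M-2\mu)$,
\begin{equation}
\label{eq:J}
J=\rho+\LL\LL^T\quad(N=2j+1),\qquad J=\rho+\LL^T\LL\quad(N=2j).
\end{equation}
These are the Jacobi matrices of \cite{PBI} and \cite[\S\S2, 6]{Scarf}, with $a=-(j+1)-2\mu$.

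\paragraph{The spectrum.}
To a sign $\epsilon=\pm1$, the \emph{channel}, and a level $\ell\ge0$ we attach
\[
\beta=\epsilon b,\qquad \sigma=(-1)^j\epsilon,\qquad \nu=\ell+1 .
\]
The eigenvalues of $J$, which we recover in \S\ref{sec:BI}, are
\begin{equation}
\label{eq:spec}
\lambda_{\ell\epsilon}=-\tfrac14+\tfrac14\sigma(-1)^\ell(2\ell+1+2\mu+\beta),\qquad 0\le\ell\le j,
\end{equation}
with $\lambda_{j,-1}=\rho$ omitted when $N$ is even. We write $v_{\ell\epsilon}$ for the real unit eigenvectors. Their signs are fixed by \eqref{eq:v} and \S\ref{sec:other}.

\paragraph{The embedding.}
As in \cite{Scarf}, a vector $p\in\mathbb C^{N+1}$ has two envelopes, defined by $p_{2m}=(-1)^m\varphi_m$ and $p_{2m+1}=(-1)^m\chi_m$. For each envelope, divide $[-1,1]$ into as many equal \emph{cells} as it has entries, and give it the value $|I|^{-1/2}\varphi_m$, respectively $|I|^{-1/2}\chi_m$, on the $m$-th cell $I$. This defines an isometry
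\[
\iota:\ \mathbb C^{N+1}\longrightarrow L^2\big((-1,1),d\zeta;\mathbb C^2\big).
\]
The position $2n/N-1$ of the site $n$ lies in the cell of that site. Throughout, $\zeta=\sin x$ with $|x|<\frac\pi2$. The unitary map $f\mapsto(\cos x)^{1/2}f(\sin x)$ leads to the space $L^2(dx)$ used in \cite{Scarf}.

\paragraph{The limiting functions.}
Let $\pi_\ell$ be the orthonormal polynomials, with positive leading coefficients, of the probability density
\begin{equation}
\label{eq:omega}
\omega(\zeta)=(1+\zeta)W(\zeta),\qquad W(\zeta)=\frac{|\zeta|^\beta(1-\zeta^2)^{\mu-1/2}}{\mathrm B(\mu+\frac12,\frac{1+\beta}2)} .
\end{equation}
They are the little $-1$ Jacobi polynomials with parameters $(\beta,2\mu)$. Put $\psi_\ell=\sqrt\omega\,\pi_\ell$ and
\begin{equation}
\label{eq:Phi}
\Phi_{\ell\epsilon}(\zeta)=\frac{g_\epsilon(\zeta)}{\sqrt2}\,\mathsf O(\zeta)\begin{pmatrix}\sigma\psi_\ell(-\zeta)\\ \psi_\ell(\zeta)\end{pmatrix},\qquad
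g_\epsilon(\zeta)=\sqrt{1-\epsilon(2\alpha-1)\operatorname{sgn}\zeta}.
\end{equation}
Here $\mathsf O$ is the identity for odd $N$, and for even $N$ it is the rotation
\[
\mathsf O(\zeta)=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1-\zeta}&\sqrt{1+\zeta}\\-\sqrt{1+\zeta}&\sqrt{1-\zeta}\end{pmatrix}.
\]
The $\Phi_{\ell\epsilon}$ form an orthonormal basis. This is clear for $\alpha=\half$. In general, $g_+g_-$ is constant and $g_\epsilon(\zeta)^2+g_\epsilon(-\zeta)^2=2$, so that multiplying the two channels by $g_\pm$ is an orthogonal transformation of the values at $\pm\zeta$.

\paragraph{The limiting operator.}
Let $\D$ be the self--adjoint operator with $\D\Phi_{\ell\epsilon}=\lambda_{\ell\epsilon}\Phi_{\ell\epsilon}$ for all $\ell\ge0$ and $\epsilon=\pm1$. It depends on $N$ only modulo $4$. Put $b'=(-1)^jb$. For odd $N$, the eigenvalue equation of \cite[\S4]{PVZ}, recalled in \cite[\S4]{Scarf}, shows that in $L^2(dx)$ the $\Phi_{\ell\epsilon}$ are eigenfunctions, on each half interval, of
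\begin{equation}
\label{eq:Dodd}
\frac12\begin{pmatrix}-b'/(2\sin x)&\partial_x+\mu/\cos x\\-\partial_x+\mu/\cos x&b'/(2\sin x)\end{pmatrix}-\frac14 .
\end{equation}
For even $N$ we conjugate by $\mathsf O$, a rotation by $\frac x2+\frac\pi4$, and obtain
\begin{equation}
\label{eq:Deven}
\frac12\begin{pmatrix}\mu+b'/2&\partial_x-V\\-\partial_x-V&-\mu-b'/2\end{pmatrix},\qquad V=\mu\tan x-\frac{b'}2\cot x .
\end{equation}
These are the two limits found in \cite[\S\S3, 6]{Scarf}, which are thus equivalent under a local rotation. Integration by parts shows that smooth functions with compact support in an open half interval belong to the domain of $\D$, and that $\D$ acts on them by \eqref{eq:Dodd} or \eqref{eq:Deven}.

\section{The continuum limit at every level}
\label{sec:results}

In what follows $N$ is large. The constants $c,C>0$, and those implied by $O$ and by the two--sided bound $\asymp$, are independent of $N$ and $\ell$. They may depend on $\mu,b,\alpha$ and on any fixed compact set or spectral parameter. We often drop the indices of $v_{\ell\epsilon}$, $\Phi_{\ell\epsilon}$ and $\lambda_{\ell\epsilon}$.

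The error has contributions from the walls, from the centre and from the bulk. Put
\[
\W(u)=\begin{cases}u^{\mu+1/2},&\mu<\frac32,\ \mu\ne\frac12,\\ u^2\log(2+1/u),&\mu\in\{\frac12,\frac32\},\\ u^2,&\mu>\frac32.\end{cases}
\]
Let $\varsigma=1$ if $b\neq0$. If $\alpha\ne\half$, let also $\varsigma=1$ when $N\equiv1\pmod4$, and when $N$ is even and $\epsilon=1$; in these two cases $g_\epsilon$ produces a jump inside a cell. In all other cases let $\varsigma=0$. Define $\E_\ell>0$ by
\begin{equation}
\label{eq:E}
\E_\ell^2=\begin{cases}\nu^{-1}\big[\W(\nu^2/N)+\varsigma\,(\nu/N)^{1+\beta}\big],&\nu\le\sqrt N,\\[3pt] \min(1,\nu^3/N^2),&\nu>\sqrt N.\end{cases}
\end{equation}
For $N$ even, $\mu=\half$, $b=0$, $\ell=0$ and $\sigma=1$, the function $\Phi$ is constant on each half interval. This single \emph{flat state} is excluded from the lower bounds in Theorems~\ref{thm:L2}(a) and \ref{thm:local}(a).

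\begin{theorem}
\label{thm:L2}
Uniformly over all the eigenvectors of $J$:
\begin{itemize}
\item[(a)] $\|\iota v_{\ell\epsilon}-\Phi_{\ell\epsilon}\|\asymp\E_\ell$;
\item[(b)] $\displaystyle\langle\iota v_{\ell\epsilon},\Phi_{\ell\epsilon}\rangle=\exp\Big(-\frac{2\ell^3}{3N^2}\Big)+o(1)$ as $N\to\infty$.
\end{itemize}
In particular $\|\iota v_{\ell\epsilon}-\Phi_{\ell\epsilon}\|\to0$ if and only if $\ell=o(N^{2/3})$.
\end{theorem}

On compact subsets of $(-1,0)\cup(0,1)$, formula \eqref{eq:darboux} below gives
\begin{equation}
\label{eq:wave}
\Phi_{\ell\epsilon}=\re\big(\mathbf a\,e^{\ii\ell x}\big)+O(1/\nu),\qquad \mathbf a=a_0(x)\,(1,\pm\ii)^T .
\end{equation}
The function $a_0$ is smooth and does not vanish, and $\mathbf a$ depends on $\ell$ only modulo $4$.

\begin{theorem}
\label{thm:local}
Let $K$ be a compact interval of positive length in $(-1,0)$ or in $(0,1)$.
\begin{itemize}
\item[(a)] There is $c_K>0$ such that, for $\nu\le c_KN$,
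\begin{equation}
\label{eq:sup}
\sup_K|\iota v-\Phi|\asymp\min\Big(1,\ \frac\nu N+\frac{\nu^3}{N^2}\Big),
\end{equation}
and, on $K$,
\begin{equation}
\label{eq:WKB}
\iota v=\re\big(\mathbf a\,e^{\ii(\ell x+\Delta)}\big)+O\Big(\frac1\nu+\frac\nu N\Big),\qquad
\Delta(x)=\int_0^\ell\Big(\arcsin\frac{\sin x}{\sqrt{1-t^2h^2}}-x\Big)dt .
\end{equation}
\item[(b)] Let $\ell$ depend on $N$. Suppose that, for some real constants $\gamma_N$, one of the two components of $\gamma_N\,\iota v-\Phi$ tends to $0$ uniformly at the positions of its sites in $K$. Then $\ell=o(N^{2/3})$.
\end{itemize}
\end{theorem}

For fixed $\ell$, part (a) gives Proposition~1 of \cite{Scarf} with its normalization identified. To leading order $\Delta=\tau\tan x$ with $\tau=2\ell^3/3N^2$. This explains Theorem~\ref{thm:L2}(b), since the mean of $\cos(\tau\tan x)$ over $(-\frac\pi2,\frac\pi2)$ is $e^{-\tau}$.

\begin{theorem}
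\label{thm:op}
Let $\kappa=\half\min(1-|b|,\mu+\half)$, and let $\xi\in\mathbb C$ lie outside the spectrum of $\D$. Then
\begin{equation}
\label{eq:res}
\big\|\iota(J-\xi)^{-1}\iota^*-(\D-\xi)^{-1}\big\|\asymp N^{-\kappa},
\end{equation}
and, uniformly in $t\in\mathbb R$,
\begin{equation}
\label{eq:dyn}
\big\|\big(\iota e^{-\ii tJ}\iota^*-e^{-\ii t\D}\big)(\D-\xi)^{-1}\big\|\asymp N^{-\kappa}.
\end{equation}
Consequently $\sup_t\|\iota e^{-\ii tJ}\iota^*f-e^{-\ii t\D}f\|\to0$ for every $f\in L^2$.
\end{theorem}

\section{The channels as Bannai--Ito polynomials}
\label{sec:BI}

In this section and the next, $N=2j+1$ and $\alpha=\half$. Then $A_n=C_{N-n}$, so $J$ commutes with the site reversal. On the channel $p_{N-n}=\epsilon p_n$ one has $\varphi_m=\sigma\chi_{j-m}$. We regard $\chi$ as a function of $z=2m-j$; the midpoint of the $m$-th cell $I_m$ is $\zeta_m=hz$.

Put $L=M+2\mu$, and let $(\beta_0,\beta_1)$ be $(\beta,0)$ for even $j$ and $(0,\beta)$ for odd $j$. A fraction whose numerator contains a vanishing $\beta_i$ is understood to be absent. The rows $2m+1$ of \eqref{eq:J} read
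\begin{align}
4\sigma\big(J+\tfrac14\big)\chi(z)={}&\sqrt{(L^2-z^2)\Big(1-\frac{\beta_1^2}{z^2}\Big)}\;\chi(-z)+\Big(\frac{\beta_0M}{z+1}+\frac{\beta_1L}z\Big)\chi(z)\notag\\
&-\sqrt{\big(M^2-(z+1)^2\big)\Big(1-\frac{\beta_0^2}{(z+1)^2}\Big)}\;\chi(-z-2).\label{eq:row}
\end{align}

\paragraph{The profile.}
Let $w_m$, $0\le m\le j$, be the probability weights proportional to
\begin{equation}
\label{eq:w}
\frac{\Gamma(m+\mu+\frac32)}{m!}\;\frac{\Gamma(j-m+\mu+\frac12)}{(j-m)!}\;
\frac{\Gamma(|k|+\frac{1+\beta}2)}{\Gamma(|k|+\frac{1-\beta}2)},\qquad k=m-\lfloor j/2\rfloor .
\end{equation}
As functions of $z$ they satisfy
\[
\frac{w(-z)}{w(z)}=\frac{(L-z)(1-\beta_1/z)}{(L+z)(1+\beta_1/z)},\qquad
\frac{w(-z-2)}{w(z)}=\frac{(M-1-z)\big(1+\beta_0/(z+1)\big)}{(M+1+z)\big(1-\beta_0/(z+1)\big)} .
\]
The substitution $\chi=\sqrt w\,f$ therefore turns $\sigma(J+\frac14)$ into $\frac14(1+2\mu+\beta)+\mathsf L$, where
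\[
4\mathsf Lf=(L-z)\Big(1-\frac{\beta_1}z\Big)\big[f(-z)-f(z)\big]-(M-1-z)\Big(1+\frac{\beta_0}{z+1}\Big)\big[f(-z-2)-f(z)\big].
\]
In the variable $z/2$, this is the Bannai--Ito operator of \cite[\S2]{TVZ} with parameters
\[
(2\rho_1,2\rho_2,2r_1,2r_2)=(L,\beta_1,M,-\beta_0).
\]
It has an eigenpolynomial of each degree $\ell$. The eigenvalue is $\ell/2$ for even $\ell$ and $-(\ell+1+2\mu+\beta)/2$ for odd $\ell$. These numbers are distinct and give \eqref{eq:spec}. As $J$ is symmetric, the eigenvectors are
\begin{equation}
\label{eq:v}
v_{\ell\epsilon}:\qquad\chi_m=\sqrt{w_m/2}\;q_\ell(\zeta_m),\qquad 0\le\ell\le j,
\end{equation}
where the $q_\ell$ are the orthonormal polynomials of $\sum_mw_m\delta_{\zeta_m}$ with positive leading coefficients.

To compare the weights, let the \emph{singular set} $\mathcal S$ consist of $-1$, of $1$ if $\mu\ne\half$, and of $0$ if $\beta\ne0$. Put
\[
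\delta(\zeta)=\min\big(1,h/\operatorname{dist}(\zeta,\mathcal S)\big),\qquad \omega_m=w_m/2h .
\]
By Appendix~\ref{app:mass}, the sum of the numbers \eqref{eq:w} is $\mathrm B(\mu+\half,\frac{1+\beta}2)(M/2)^{2\mu+\beta+1}(1+O(h))$. Moreover $\Gamma(k+p)/\Gamma(k+p')=(k+1)^{p-p'}(1+O(\frac1{k+1}))$, with no error when $p=p'$. Hence, for $|\zeta-\zeta_m|=O(h)$,
\begin{equation}
\label{eq:wcomp}
w_m\asymp\int_{I_m}\omega,\qquad\text{and}\qquad \omega_m=\omega(\zeta)\big(1+O(\delta(\zeta))\big)\ \text{ if }\operatorname{dist}(\zeta,\mathcal S)\ge h .
\end{equation}

\paragraph{The recurrence in the level.}
Write $\zeta q_k=a^h_{k+1}q_{k+1}+b^h_kq_k+a^h_kq_{k-1}$. With the above parameters, the Bannai--Ito recurrence \cite[\S4]{TVZ} gives
\begin{gather*}
(a_k^h)^2=\mathsf A^h_{k-1}\mathsf C^h_k,\qquad b_k^h=1+2\mu h-\mathsf A^h_k-\mathsf C^h_k,\\
\mathsf A^h_k=\frac{k+1+2\mu+\beta\bar k}{2k+2+2\mu+\beta}\big[1+h(k+1+2\mu+\beta_{\bar k})\big],\qquad
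\mathsf C^h_k=\frac{k+\beta\bar k}{2k+2\mu+\beta}\big[1-h(k+\beta_{\bar k})\big],
\end{gather*}
where $\bar k\in\{0,1\}$ is the parity of $k$ and $\mathsf C_0^h=0$. By \eqref{eq:wcomp} the discrete measures converge weakly to $\omega$. So the values $a_k,b_k$ at $h=0$ are the recurrence coefficients of the $\pi_k$. For $1\le k\le M/2$,
\begin{equation}
\label{eq:ab}
\begin{aligned}
a^h_k&=a_k\sqrt{1-k^2h^2}+O(h),& a_k&=\half+O(k^{-2}),\\
b_k^h&=b_k+O(h),& b_k&=\frac{(-1)^k\beta}{2k}+O(k^{-2}).
\end{aligned}
\end{equation}

\paragraph{The overlap identity.}
Let $s_\ell$ be the vector of the channel with $\chi_m=\sqrt{w_m/2}\,\pi_\ell(\zeta_m)$. It is a combination of $v_{0\epsilon},\dots,v_{\ell\epsilon}$. The coefficient of $v_{\ell\epsilon}$ is the ratio of the leading coefficients of $\pi_\ell$ and $q_\ell$:
\begin{equation}
\label{eq:Omega}
\Omega_\ell:=\langle v_{\ell\epsilon},s_\ell\rangle=\prod_{k=1}^\ell\frac{a_k^h}{a_k}
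=\prod_{k=1}^\ell\big[1+h(k+2\mu+\beta_{1-\bar k})\big]^{1/2}\big[1-h(k+\beta_{\bar k})\big]^{1/2}.
\end{equation}
The square of the $k$-th factor is $1-k^2h^2+O(h)$. For $\ell\le M/2$ it follows that
\[
\log\Omega_\ell=-\tfrac16\ell^3h^2\big(1+\theta\big)+O(\nu h),\qquad 0\le\theta\le C\ell^2h^2 .
\]
Since $Nh=2+O(h)$ and $te^{-t}$ is bounded for $t\ge0$, we get
\begin{equation}
\label{eq:Omegaas}
\Omega_\ell=\exp(-2\ell^3/3N^2)+O(\nu h),\qquad \ell\le M/2 .
\end{equation}

\section{The limit in mean square}
\label{sec:mean}

The upper bounds will follow from the next statement. We prove it here for odd $N$ and $\alpha=\half$, with $s=s_\ell$, and in \S\ref{sec:other} for the remaining cases.

\begin{proposition}
\label{prop:s}
For $\ell\le M/2$ there is a vector $s$ with $\langle v,s\rangle=\Omega_\ell$ and $\|v-s\|\le C\E_\ell$, such that
\begin{itemize}
\item[(i)] if $\nu\le\sqrt N$, then $\|\iota s-\Phi\|\le C\E_\ell$;
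\item[(ii)] if $\nu>\sqrt N$, then $\|\iota s-\Phi\|^2\le C\nu h$ and $\|v-s\|^2\ge c(1-\Omega_\ell)-C\nu h$.
\end{itemize}
\end{proposition}

\paragraph{Bounds on the limiting polynomials.}
Introduce the majorant $e_\ell$ and the local wavelength $d_\ell$:
\[
e_\ell^2=(|\zeta|+\nu^{-1})^{-\beta}(1-\zeta+\nu^{-2})^{-\mu}(1+\zeta+\nu^{-2})^{-\mu-1},\qquad d_\ell=\nu^{-1}\cos x+\nu^{-2}.
\]
The following lemma is proved in Appendix~\ref{app:jacobi}.

\begin{lemma}
\label{lem:pi}
On $[-1,1]$ one has $|\pi_\ell^{(r)}|\le Ce_\ell d_\ell^{-r}$ for $r=0,1,2$. At $\zeta=0,\pm1$ one has $|\pi_\ell|\asymp e_\ell$. Moreover $|\pi_\ell(1)-\sigma\pi_\ell(-1)|\asymp\nu^{\mu+1}$ unless $(\ell,\sigma)=(0,1)$. Finally, for $\theta$ in a compact subset of $(0,\frac\pi2)$,
\begin{equation}
\label{eq:darboux}
\big(\psi_\ell(\cos\theta),\,(-1)^\ell\psi_\ell(-\cos\theta)\big)=\sqrt{\frac2{\pi\sin\theta}}\,(\cos\Theta,\sin\Theta)+O(1/\nu),
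\end{equation}
where $\Theta=(\ell+\mu+\frac{1+\beta}2)\theta-\frac{\mu\pi}2$.
\end{lemma}

We shall use two properties of the majorant:
\begin{gather}
\omega e_\ell^2\asymp\frac{\min(1,\nu|\zeta|)^\beta\,\min(1,\nu^2(1-\zeta))^\mu\,\min(1,\nu^2(1+\zeta))^{\mu+1}}{\cos x},\label{eq:density}\\
\sum_{k\le\ell}e_k^2\le C\nu e_\ell^2 .\label{eq:sum}
\end{gather}
The first is immediate. The second holds because $e_k^2\le C(\frac\nu{k+1})^\gamma e_\ell^2$ with $\gamma=\max(0,-\beta,-2\mu)<1$.

\paragraph{Sampling and quadrature.}
Let $\zeta\mapsto m(\zeta)$ be any step function such that $\zeta_{m(\zeta)}=\zeta+O(h)$. Define
\[
\eta_\ell=\big\|\sqrt{\omega_{m(\cdot)}}\,\pi_\ell(\zeta_{m(\cdot)})-\psi_\ell\big\|,\qquad
E_{k\ell}=\sum_mw_m\pi_k(\zeta_m)\pi_\ell(\zeta_m)-\delta_{k\ell}.
\]
When $m(\zeta)$ is the cell containing $\zeta$, $\eta_\ell=\|\iota s_\ell-\Phi\|$. Also $\langle s_k,s_\ell\rangle=\delta_{k\ell}+E_{k\ell}$.

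\begin{lemma}
\label{lem:quad}
If $\nu\le\sqrt N$, then $\eta_\ell^2+\sum_{k\le\ell}E_{k\ell}^2\le C\E_\ell^2$. If $c_0\sqrt N\le\nu\le M$ for a fixed $c_0>0$, then $\eta_\ell^2+|E_{\ell\ell}|\le C\nu h$.
\end{lemma}

\begin{proof}
Let $k\le\ell$, and consider a cell near which $e_k$, $e_\ell$ and $d_\ell$ vary by bounded factors over distances $O(h)$. We claim that its contributions to $\eta_\ell^2$ and to $|E_{k\ell}|$ are at most, respectively,
\begin{equation}
\label{eq:cell}
C\int_{I_m}\omega e_\ell^2\,(\delta^2+h^2d_\ell^{-2})\qquad\text{and}\qquad C\int_{I_m}\omega e_ke_\ell\,(\delta+h^2d_\ell^{-2}).
\end{equation}
Within $O(h)$ of $\mathcal S$ we have $\delta\asymp1$. There we bound the discrete and the continuous terms separately, using the first part of \eqref{eq:wcomp}. Elsewhere, the first bound follows from the second part of \eqref{eq:wcomp} and the mean value theorem. For the second bound we use \eqref{eq:wcomp} and the midpoint rule. Its error is at most $Ch^3\sup|(\omega\pi_k\pi_\ell)''|$, and $h^r|\omega^{(r)}|\le C\omega\delta^r$ for $r=1,2$. This proves the claim.

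Let $\nu\le\sqrt N$ and $u=\nu^2/N$. Then \eqref{eq:cell} applies to every cell. Put
\[
\I_p=\int_{-1}^1\omega e_\ell^2\,(\delta^p+h^2d_\ell^{-2})\,d\zeta,\qquad p=1,2 .
\]
In \eqref{eq:density} substitute $\tau=\nu^2(1\mp\zeta)$ near the walls and $\tau=\nu|\zeta|$ near the centre. The term $h^2d_\ell^{-2}$ contributes $O(u^2/\nu)$. A singular wall and a singular centre contribute at most constant multiples of
\[
\frac1\nu\int_0^\infty\tau^{-1/2}\min(1,\tau)^{\mu'}\min(1,u/\tau)^p\,d\tau
\quad\text{and}\quad
\frac1\nu\int_0^\nu\min(1,\tau)^\beta\min(1,\nu h/\tau)^p\,d\tau ,
\]
where $\mu'=\mu$ at $\zeta=1$ and $\mu'=\mu+1$ at $\zeta=-1$. Evaluating these integrals, and using $\nu h\log(2\nu)\le Cu$, we find
\begin{equation}
\label{eq:I}
\I_2\le C\E_\ell^2,\qquad
\nu\,\I_1\le C\big[u+\mathbf 1_{\mu\ne1/2}\,u^{\mu+1/2}+\mathbf 1_{\beta\ne0}\,(\nu h)^{1+\beta}\big].
\end{equation}
Hence $\eta_\ell\le C\E_\ell$. By Minkowski's inequality and \eqref{eq:sum},
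\begin{equation}
\label{eq:column}
\Big(\sum_{k\le\ell}E_{k\ell}^2\Big)^{1/2}\le C\sqrt\nu\;\I_1\le C\E_\ell .
\end{equation}

Now let $\nu\ge c_0\sqrt N$, so that $1/\nu\le C\nu h$. Let $Z$ be the zone $\cos x\le C_1\nu h$, with $C_1$ large. By \eqref{eq:density} the integral of $\psi_\ell^2$ over $Z$ is $O(\nu h+1/\nu)$. The discrete terms coming from $Z$ are also $O(\nu h)$ in total. Indeed $1-|\zeta_m|\ge h$, so that $\omega_me_\ell(\zeta_m)^2\le C(1-\zeta_m^2)^{-1/2}$ near the walls. Outside $Z$ the bounds \eqref{eq:cell} apply with $k=\ell$. The term $h^2d_\ell^{-2}$ contributes $O(\nu h)$. The term $\delta$ contributes $O(1/\nu)$ near the walls and $O(1/\nu+h\log N)$ elsewhere. All of these are $O(\nu h)$.
\end{proof}

\paragraph{Low levels.}
For $\nu\le\sqrt N$ one has $\E_\ell^2\le C\nu^{-1}(\nu^2/N)^\gamma$ with some $\gamma>0$. By Lemma~\ref{lem:quad}, the matrix $(E_{kk'})_{k,k'\le\ell}$ then has squared Hilbert--Schmidt norm at most $C(\nu^2/N)^\gamma$. Choose $c_0$ so small that its norm is at most $\half$ for $\nu\le c_0\sqrt N$.

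Write $s_\ell=\Omega_\ell v_{\ell\epsilon}+y$, where $y$ is the projection of $s_\ell$ on the span of $s_0,\dots,s_{\ell-1}$. The Gram matrix of these vectors is at least $\half$, so $\|y\|^2\le2\sum_{k<\ell}E_{k\ell}^2$. Since $\Omega_\ell>0$,
\[
|1-\Omega_\ell|\le|1-\Omega_\ell^2|\le|E_{\ell\ell}|+\|y\|^2 .
\]
With \eqref{eq:column} this gives
\begin{equation}
\label{eq:low}
\|v_{\ell\epsilon}-s_\ell\|\le C\sqrt\nu\;\I_1\le C\E_\ell,\qquad \nu\le c_0\sqrt N .
\end{equation}

\paragraph{High levels.}
For $\nu\ge c_0\sqrt N$, Lemma~\ref{lem:quad} gives
\[
\|v_{\ell\epsilon}-s_\ell\|^2=2-2\Omega_\ell+E_{\ell\ell}=2-2\Omega_\ell+O(\nu h).
\]
By \eqref{eq:Omegaas} this is $O(\E_\ell^2)$, because $\nu h\le C\min(1,\nu^3/N^2)\asymp\E_\ell^2$ in this range. Together with the bounds on $\eta_\ell$, this proves Proposition~\ref{prop:s} for odd $N$ and $\alpha=\half$.

\begin{remark}
Expand $q_\ell-\pi_\ell$ in $\pi_0,\dots,\pi_\ell$. Then \eqref{eq:low} and \eqref{eq:sum} give $|q_\ell-\pi_\ell|\le C\nu\I_1e_\ell$ on all of $[-1,1]$. For $\ell=o(\sqrt N)$ we therefore have $\chi_m=\sqrt{w_m/2}\,[\pi_\ell(\zeta_m)+o(e_\ell(\zeta_m))]$ uniformly over all sites. The layers at the walls and at the centre are described by the profile \eqref{eq:w}.
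\end{remark}

\section{Even $N$ and the isospectral deformation}
\label{sec:other}

\paragraph{Even $N$.}
Let $\alpha=\half$, and let $v$, $s$, $\lambda$ refer to the model with $N=2j+1$. By \eqref{eq:J}, the unit eigenvectors for $N=2j$ are
\[
v'=(\lambda-\rho)^{-1/2}\LL^Tv,\qquad\lambda\ne\rho .
\]
Put $s'=(\lambda-\rho)^{-1/2}\LL^Ts$. Then $\langle v',s'\rangle=\langle v,s\rangle=\Omega_\ell$. For $k\le\ell\le M/2$, the number $\lambda_{k\epsilon}-\rho=\frac M2(1+O(\nu h))$ lies between $M/5$ and $M$. As $v-s$ involves only these levels, $\|v'-s'\|\asymp\|v-s\|$.

On the envelopes the transformation reads
\begin{equation}
\label{eq:rot}
\varphi'_m=\frac{\sqrt{-A_{2m}}\,\varphi_m+\sqrt{-C_{2m+1}}\,\chi_m}{\sqrt{\lambda-\rho}},\qquad
\chi'_m=\frac{\sqrt{-A_{2m+1}}\,\chi_m-\sqrt{-C_{2m+2}}\,\varphi_{m+1}}{\sqrt{\lambda-\rho}} .
\end{equation}
By \eqref{eq:AC}, the four coefficients differ from the entries of $\mathsf O(\zeta)$, for $\zeta$ in the corresponding cell, by at most
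\begin{equation}
\label{eq:roterr}
C\big[\nu h+|b|\min(1,h/|\zeta|)+h\,(1-\zeta^2+h)^{-1/2}\big].
\end{equation}
This function is even. Its square, integrated against $\omega e_\ell^2$, is $O(\E_\ell^2)$ for $\nu\le\sqrt N$ and $O(\nu h)$ for $\nu>\sqrt N$. For the first two terms this was seen in the proof of Lemma~\ref{lem:quad}. The square of the third is at most $h$, and for $\nu\le\sqrt N$ it contributes at most
\[
C\nu^{-3}u^2\int_0^\infty\frac{\tau^{-1/2}\min(1,\tau)^\mu}{\tau+u}\,d\tau\le C\,\W(u)/\nu .
\]

The cells of $\chi'$ are displaced by $O(h)$, and their length is $2h(1+O(h))$. Lemma~\ref{lem:quad} allows such displacements, and also the shift $m\to m+1$. Applying it to the four terms of \eqref{eq:rot} gives the required bounds on $\|\iota s'-\Phi\|$.

\paragraph{The deformation.}
Let $G$ multiply the entry at the site $n$ by $g_\epsilon(2n/N-1)$. It is isometric on the vectors with $p_{N-n}=\epsilon p_n$. Only the column $j$ of $\LL$ depends on $\alpha$, and its two entries are proportional to $\sqrt{2\alpha}$ and $\sqrt{2-2\alpha}$. For $p\in\mathbb C^{2j+2}$ in the channel $\epsilon$ one has $p_{j+1}=\epsilon p_j$, and it follows that
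\[
\LL_\alpha^TGp=G\LL_{1/2}^Tp,\qquad \LL_\alpha G\LL_{1/2}^Tp=G\LL_{1/2}\LL_{1/2}^Tp .
\]
Thus, for either parity of $N$, the eigenvectors of the deformed matrix are the vectors $Gv$, as in \cite{GTVZ}. We take $Gs$ as the comparison vector. This changes neither the scalar product nor the distance.

Finally, $\iota Gs=g_\epsilon\,\iota s$ except on a cell with midpoint $0$. There is no such cell when $N\equiv3\pmod4$. When $N$ is even and $\epsilon=-1$, the entry of $s$ in that cell is zero. In the other cases $\varsigma=1$ for $\alpha\neq\half$, and the squared discrepancy is at most $C\nu^\beta h^{1+\beta}\le C/\nu$. This completes the proof of Proposition~\ref{prop:s}, and with it the upper bound in Theorem~\ref{thm:L2}(a), which is trivial for $\ell>M/2$.

\section{The phase of the eigenvectors}
\label{sec:phase}

\paragraph{The transfer matrices.}
We apply the classical diagonalization of transfer matrices of bounded variation to the recurrence in the level. Begin with odd $N$ and $\alpha=\half$. Let $\zeta=\sin x$ lie in a compact neighbourhood of $K\cup(-K)$ that avoids $0$ and $\pm1$. Define $x_t$ by $\sin x_t=\sin x/\sqrt{1-t^2h^2}$. If $c_K$ is small, $|x_t|$ stays in a compact subset of $(0,\frac\pi2)$ for $t\le c_KN$.

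By \eqref{eq:ab}, for even $k\geq2$ the matrix that sends $(q_k,q_{k-1})$ to $(q_{k+2},q_{k+1})$ equals
\[
T(2\sin x_k+\beta/k)\,T(2\sin x_k-\beta/k)+O(k^{-2}+h),\qquad T(y)=\begin{pmatrix}y&-1\\1&0\end{pmatrix}.
\]
The product has determinant $1$ and trace $-2\cos2x_k-\beta^2/k^2$. For large $k$ its eigenvalues are $-e^{\pm2\ii x_k}+O(k^{-2})$, and they stay apart. It is therefore diagonalized by a matrix $S_k$ that depends smoothly on $(x_k,1/k)$, and
\[
S_{k+2}^{-1}S_k=I+O(k^{-2}+h),\qquad S_k=S+O(k^{-1}+kh),
\]
where $S$ diagonalizes $T(2\sin x)$. Hence the propagator between any two levels below $c_KN$ is uniformly bounded. Between even levels $k_1<k_2$ it equals
\begin{equation}
\label{eq:prop}
(-\ii)^{k_2-k_1}\,S\operatorname{diag}\big(e^{\ii\phi},e^{-\ii\phi}\big)S^{-1}+O(k_1^{-1}+k_2h),\qquad \phi=\int_{k_1}^{k_2}x_t\,dt .
\end{equation}
The same holds at $h=0$, for all levels.

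The two recurrences differ by $O(h+k^2h^2)$ at the step $k$. Variation of constants gives
\begin{equation}
\label{eq:duhamel}
|q_\ell-\pi_\ell|\le C(\nu h+\nu^3h^2).
\end{equation}
By \eqref{eq:wcomp} and Lemma~\ref{lem:pi}, this yields the upper bound in \eqref{eq:sup}. It also yields \eqref{eq:WKB} for $\nu\le2\sqrt N$, where $\Delta=O(\nu h)$.

For larger $\nu$, take an even $k_1=\sqrt N+O(1)$. By \eqref{eq:darboux} and \eqref{eq:duhamel}, at $k=k_1$ and $k=k_1-1$ we have
\[
\sqrt\omega\,q_k=\re\big[a(x)(-\ii e^{\ii x})^k\big]+O(N^{-1/2}),
\]
where $a(x)$ is the amplitude of $\psi_k$ and does not depend on $k$. The number $-\ii e^{\ii x}$ is an eigenvalue of $T(2\sin x)$, and $\int_0^{k_1}(x_t-x)\,dt=O(N^{-1/2})$. So \eqref{eq:prop} gives \eqref{eq:WKB} for the component $\chi$. The mirror relation gives it for $\varphi$, because $\Delta$ is odd.

The deformation only multiplies both sides by a constant on $K$. For even $N$ we use \eqref{eq:rot}: on $K$ the error \eqref{eq:roterr} is $O(\nu h)$, and so is the change of the main terms from one cell to the next. Thus \eqref{eq:WKB} and the upper bound in \eqref{eq:sup} hold in all cases.

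\paragraph{Levels of order $N$.}
Suppose that $\ell h\to c_*\in(0,1]$, so that $|\lambda|h\to c_*/2$. On a compact set avoiding $0$ and $\pm1$, the couplings of $J$ are $\frac M4(\cos x+o(1))$ and the diagonal is bounded. On either envelope $f$, the matrix $4h^2(\lambda^2-J^2)$ therefore acts there as
\begin{equation}
\label{eq:second}
c_*^2f_m-\tfrac14\cos^2x\,(2f_m-f_{m+1}-f_{m-1}),
\end{equation}
up to a band matrix with entries $o(1)$. Consider a wave $\phi(x)e^{\pm\ii\ell x}$ with continuous amplitude $\phi$, sampled at the sites or at the midpoints of the cells. Its phase advances by $2c_*/\cos x+o(1)$ per cell. Up to $o(1)$, \eqref{eq:second} multiplies it by
\begin{equation}
\label{eq:symbol}
D(x)=c_*^2-\cos^2x\,\sin^2(c_*/\cos x)>0 .
\end{equation}

Let $\phi$ be supported in such a compact set. Let $y$ be the sampled wave multiplied by $\sqrt h$, placed on one envelope, and let $y'$ be built in the same way from $\phi/D$. Then $y=4h^2(\lambda^2-J^2)y'+o(1)$ in norm, and so $\langle v,y\rangle\to0$.

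By \eqref{eq:density}, the mass of $\Phi$ near $0$ and $\pm1$ is small, uniformly in $\ell$. Cut off the rest of $\Phi$ by a continuous function. By \eqref{eq:wave}, its image under $\iota^*$ is a sum of four such waves up to $o(1)$, since averaging over a cell only multiplies the amplitude by a continuous function. Hence
\begin{equation}
\label{eq:orth}
\langle\iota v,\Phi\rangle\to0\qquad\text{if }\ell h\to c_*>0 .
\end{equation}

If instead $\ell h\to0$, Proposition~\ref{prop:s} gives $\|\iota s-\Phi\|\to0$, so that $\langle\iota v,\Phi\rangle=\Omega_\ell+o(1)$. Every sequence of levels has a subsequence of one of these two kinds. With \eqref{eq:Omegaas}, this proves Theorem~\ref{thm:L2}(b).

\paragraph{The threshold on an interval.}
We prove Theorem~\ref{thm:local}(b). If its conclusion fails, we pass to a subsequence on which $\ell\ge cN^{2/3}$ and $\ell h\to c_*\ge0$. Let $a$ be the relevant component of $\mathbf a$.

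Suppose first that $c_*=0$. On $K$,
\begin{equation}
\label{eq:Deltaprime}
\Delta'(x)=M\cos x\,\arcsin\frac{\ell h}{\cos x}-\ell\ \asymp\ \ell^3h^2 .
\end{equation}
By \eqref{eq:wave} and \eqref{eq:WKB}, at the sites in $K$,
\[
\re\big[a\,e^{\ii\ell x}(\gamma_Ne^{\ii\Delta}-1)\big]=o(1+|\gamma_N|).
\]
While $\ell x$ makes a full turn, in steps $o(1)$, both $a$ and $\Delta$ change by $o(1)$. So $\gamma_Ne^{\ii\Delta}-1=o(1+|\gamma_N|)$ uniformly on $K$. It follows that $|\gamma_N|\to1$ and that the oscillation of $\Delta$ on $K$ tends to $0$. This contradicts \eqref{eq:Deltaprime}.

Suppose now that $c_*>0$. One component of $\gamma_N\iota v$ is bounded on $K$. By the eigenvalue equation, so is the other on any smaller interval. Apply $4h^2(\lambda^2-J^2)$, which annihilates $v$. By \eqref{eq:second} and \eqref{eq:symbol}, $D\,\re(ae^{\ii\ell x})\to0$ at the sites of that interval. This is impossible at two consecutive sites near a point where $2c_*/\cos x\notin\pi\mathbb Z$.

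\section{The lower bounds}
\label{sec:lower}

\begin{lemma}
\label{lem:step}
Fix $C_1\geq1$. For $\nu\le C_1\sqrt N$, and except for the flat state, the distance from $\Phi$ to the range of $\iota$ is at least $c\,\E_\ell$.
\end{lemma}

\begin{proof}
If $f'$ has constant sign on an interval $I$, the squared $L^2(I)$ distance from $f$ to the constants is at least $\frac1{12}|I|^3\inf_I|f'|^2$. We use this near $\zeta=1$ and near $\zeta=0$. For even $N$ the components of $\Phi/g_\epsilon$ are
\begin{equation}
\label{eq:evencomp}
\tfrac12\sqrt W\,\big[(1+\zeta)\pi_\ell(\zeta)+\sigma(1-\zeta)\pi_\ell(-\zeta)\big],\qquad
\tfrac12\sqrt{(1-\zeta^2)W}\,\big[\pi_\ell(\zeta)-\sigma\pi_\ell(-\zeta)\big].
\end{equation}

Put $r=1-\zeta$. By Lemma~\ref{lem:pi}, for either parity of $N$, the two components of $\Phi$ have the form $r^{\mu'/2-1/4}f(r)$, one with $\mu'=\mu$ and the other with $\mu'=\mu+1$. Here $|f(0)|\asymp\nu^{\mu'}$, and $|f'|\le C\nu^{\mu'+2}$ for $r\le\half\nu^{-2}$. The only exception is that the second component in \eqref{eq:evencomp} vanishes when $(\ell,\sigma)=(0,1)$.

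Choose $\mu'=\mu$ if $\mu\ne\half$, and $\mu'=\frac32$ if $\mu=\half$. The exponent of $r$ is then not zero. On $0<r\le c_1\nu^{-2}$, with $c_1$ small, the derivative of the chosen component has constant sign and modulus at least $c\,\nu^{\mu'}r^{\mu'/2-5/4}$. When $u=\nu^2/N$ is small, summing over the cells bounds the squared distance below by
\[
c\,h^2\nu^{2\mu'}\int_h^{c_1\nu^{-2}}r^{\mu'-5/2}\,dr\ \asymp\ \W(u)/\nu .
\]
When $u\asymp1$, one interval of length $\asymp\nu^{-2}$ inside the last cell gives $c/\nu$, which is of the order of $\E_\ell^2$.

If $\beta\ne0$, some component is $\zeta^{\beta/2}f(\zeta)$ for small $\zeta>0$, with $|f(0)|\asymp\nu^{\beta/2}$ and $|f'|\le C\nu^{\beta/2+1}$ for $\zeta\le\frac1{2\nu}$. The interval $(c_1h,2c_1h)$ lies in one cell and contributes $c\,\nu^\beta h^{1+\beta}$. This also settles the exception above when $\mu=\half$ and $b\ne0$, for the central term then dominates in \eqref{eq:E}.

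If $\beta=0$ and $\varsigma=1$, then by \eqref{eq:Phi} and \eqref{eq:evencomp} a component has a jump of size $\asymp|\pi_\ell(0)|\asymp1$ at the midpoint of one of its cells. Its derivative on either side is $O(\nu)$, so this cell contributes $c\,h$.
\end{proof}

\paragraph{The mean square error.}
Lemma~\ref{lem:step} gives the lower bound in Theorem~\ref{thm:L2}(a) for $\nu\le C_1\sqrt N$. Let $C_1\sqrt N\le\nu\le c_2N$, with $C_1$ large and $c_2$ small. Then $\nu h$ is a small multiple of $\E_\ell^2$, and $1-\Omega_\ell\ge c\,\E_\ell^2$ by \eqref{eq:Omegaas}. Proposition~\ref{prop:s}(ii) gives
\[
\|\iota v-\Phi\|\ge\|v-s\|-\|\iota s-\Phi\|\ge c\,\E_\ell .
\]
For $\nu\ge c_2N$ the distance tends to $\sqrt2$ by \eqref{eq:orth}. This proves Theorem~\ref{thm:L2}.

\paragraph{The uniform error.}
It remains to prove the lower bound in \eqref{eq:sup}. For $C_1\sqrt N\le\nu\le c_KN$, formulas \eqref{eq:wave} and \eqref{eq:WKB} give
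\[
|\iota v-\Phi|=|a_0|\,|e^{\ii\Delta}-1|+O(\nu h).
\]
The bound follows from \eqref{eq:Deltaprime} once $C_1$ is large and $c_K$ is small.

For $\nu\le C_1\sqrt N$ it suffices to find a cell in $K$ on which a component of $\Phi$ has oscillation at least $c\,\nu h$. For large $\nu$, \eqref{eq:wave} shows that $\Phi$ changes by an amount $\asymp1$ across $O(N/\nu)$ cells, so such a cell exists. For the finitely many other levels it is enough that $\Phi$ be non--constant on $K$. By analyticity, this is read off \eqref{eq:Phi} and \eqref{eq:evencomp}, the flat state being excluded. This proves Theorem~\ref{thm:local}.

\section{The limit of the operators}
\label{sec:op}

We prove Theorem~\ref{thm:op}. Write $R_N=(J-\xi)^{-1}$ and $R=(\D-\xi)^{-1}$, and let $\U$ be the isometry $v_{\ell\epsilon}\mapsto\Phi_{\ell\epsilon}$. Then $\U J=\D\U$ exactly. Since $|\lambda_{\ell\epsilon}-\xi|\asymp\nu$, we have $\|(1-\U\U^*)R\|=O(h)$.

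\paragraph{Upper bounds.}
On the levels $\nu>\sqrt N$ the norm of $R_N$ is $O(N^{-1/2})$. On the others we use the Hilbert--Schmidt norm and Theorem~\ref{thm:L2}(a):
\begin{equation}
\label{eq:key}
\|(\iota-\U)R_N\|^2\le\frac CN+C\sum_{\epsilon=\pm1}\ \sum_{\nu\le\sqrt N}\Big[\nu^{-3}\,\W(\nu^2/N)+\nu^{\beta-2}N^{-1-\beta}\Big]\le CN^{-2\kappa}.
\end{equation}
Indeed, the central terms sum to $O(N^{-1+|b|})$. For $\mu<\half$ the wall terms sum to $O(N^{-\mu-1/2})$. For $\mu\ge\half$ one has $\W(u)\le Cu^{1+\gamma}$ with some $\gamma>0$, and they sum to $O(1/N)$.

The upper bound in \eqref{eq:res} follows from \eqref{eq:key}, for $\xi$ and $\bar\xi$, and from the identity
\[
\iota R_N\iota^*-R=(\iota-\U)R_N\iota^*+\U R_N(\iota-\U)^*-(1-\U\U^*)R .
\]
Next, $R=\iota R_N\U^*+O(N^{-\kappa})$ by \eqref{eq:key}. So, uniformly in $t$,
\[
\iota e^{-\ii tJ}\iota^*R=\iota R_Ne^{-\ii tJ}\U^*+O(N^{-\kappa})=\U R_Ne^{-\ii tJ}\U^*+O(N^{-\kappa})=e^{-\ii t\D}R+O(N^{-\kappa}).
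\]
This is the upper bound in \eqref{eq:dyn}. The last assertion of the theorem follows because the range of $R$ is dense.

\paragraph{Lower bounds.}
Both norms are at least $\|(1-\iota\iota^*)R\|$. If $\kappa<\half$, apply this operator to $\Phi_{0\epsilon}$, in the channel with $\beta=-|b|$. Lemma~\ref{lem:step} bounds the result below by $cN^{-\kappa}$.

If $\kappa=\half$, take a unit vector $\phi\in C_c^\infty(\half,1)$ with mean zero, and put
\[
f(\zeta)=\big(h^{-1/2}\phi((1-\zeta)/h),\,0\big)^T .
\]
Then $\|f\|=1$ and $\iota^*f=0$. On the support of $f$ one has $\cos x\asymp\sqrt h$, so \eqref{eq:Dodd} and \eqref{eq:Deven} give $\|(\D-\xi)f\|\le C\sqrt N$. As $(1-\iota\iota^*)R(\D-\xi)f=f$, the norm is at least $cN^{-1/2}$. This completes the proof.

\section{Conclusion}

The Scarf~I supercharge is the norm resolvent limit of the para--Bannai--Ito Hamiltonian in every parity class and for every deformation, with the self--adjoint realization proposed in \cite{Scarf}. It reproduces all the eigenvalues, but it reproduces the eigenvectors only for $\ell=o(N^{2/3})$. The loss is measured by the product \eqref{eq:Omega} and is caused by the phase $\Delta$. For $\ell\le\sqrt N$ the error is of the order of the error of the best approximation of $\Phi$ by step functions, and the exponent $\kappa$ comes from these levels. The rates refer to the embedding with equal cells. We have not determined the constants in them, nor their dependence on the parameters near the ends of their ranges.

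\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{The limiting polynomials and the discrete weight}
\label{app}

\subsection{Proof of Lemma~\ref{lem:pi}.}
\label{app:jacobi}
Every polynomial can be written uniquely as $f=F+(1-\zeta)G$ with $F$ even and $G$ odd, and
\[
\int f^2\omega=\int F^2W+\int G^2(1-\zeta^2)W .
\]
Moreover $\deg f\le2k$ if and only if $\deg F\le2k$ and $\deg G\le2k-1$. Let $S_{2k}$ and $S^+_{2k-1}$ be the orthonormal polynomials of $W$ and of $(1-\zeta^2)W$. Up to positive factors they are
\[
P_k^{(\mu-\frac12,\frac{\beta-1}2)}(2\zeta^2-1)\qquad\text{and}\qquad \zeta\,P_{k-1}^{(\mu+\frac12,\frac{\beta+1}2)}(2\zeta^2-1).
\]
It follows that, for $\ell\ge1$ and $k=\lceil\ell/2\rceil$,
\begin{equation}
\label{eq:rep}
\pi_\ell=c_\ell\,S_{2k}+(-1)^{\ell+1}c'_\ell\,(1-\zeta)S^+_{2k-1},\qquad c_\ell^2+c_\ell'^2=1,\quad c_\ell,c'_\ell>0 .
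\end{equation}
(For the relation with the generalized Gegenbauer polynomials, see also \cite{VZm1}.) The coefficients are determined by the cancellation of $\zeta^{2k}$ in $\pi_{2k-1}$ and by orthogonality. The leading coefficients of $S_{2k}$ and $S^+_{2k-1}$ have ratio $1+O(1/k)$, so $c_\ell$ and $c'_\ell$ are $2^{-1/2}+O(1/\nu)$.

The orthonormal Jacobi polynomials $\hat P_k$ with parameters $p,p'>-1$ satisfy, for $k\ge1$,
\[
|\hat P_k(y)|\le C(1-y+k^{-2})^{-p/2-1/4}(1+y+k^{-2})^{-p'/2-1/4},
\]
and this order is attained at $y=\pm1$. The derivative $\hat P_k'$ is a multiple, of size $\asymp k$, of the orthonormal polynomial of degree $k-1$ with parameters $p+1,p'+1$ \cite[Thm.~7.32.2 and Eqs.~(4.1.1), (4.3.3), (4.21.7)]{Sz}. Inserting these facts in \eqref{eq:rep} gives the bounds on $\pi_\ell$, $\pi_\ell'$, $\pi_\ell''$ and the orders of $\pi_\ell(0)$ and $\pi_\ell(1)$. For large $\ell$ it also gives the orders of $\pi_\ell(-1)$ and of $\pi_\ell(1)-\sigma\pi_\ell(-1)$, since the second term of \eqref{eq:rep} dominates at $-1$.

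For the other $\ell$ we only need these two numbers to be non--zero. The first is non--zero because the zeros of $\pi_\ell$ lie in $(-1,1)$. For the second, put $P(\zeta)=\pi_\ell(\zeta)-\sigma\pi_\ell(-\zeta)$. By \eqref{eq:rep}, $P\not\equiv0$ unless $(\ell,\sigma)=(0,1)$. If $Q$ has the parity of $P$ and degree at most $\ell-2$, then
\[
\int PQ\,(1-\zeta^2)W=2\int\pi_\ell\,(1-\zeta)Q\,\omega=0 .
\]
So $P$ is an orthogonal polynomial for $(1-\zeta^2)W$, and $P(1)\ne0$.

Finally, let $\zeta=\cos\theta$ and $\Theta_0=(2k+\mu+\frac\beta2)\theta-\frac{\mu\pi}2$. Darboux's formula \cite[Thm.~8.21.8]{Sz} gives
\[
\sqrt W\,\big(S_{2k},\ \sin\theta\;S^+_{2k-1}\big)=\sqrt{\frac2{\pi\sin\theta}}\,(\cos\Theta_0,\sin\Theta_0)+O(1/k).
\]
Substitute this in \eqref{eq:rep}, with $1+\zeta=2\cos^2\frac\theta2$ and $1-\zeta=2\sin^2\frac\theta2$. We obtain \eqref{eq:darboux} with $\Theta=\Theta_0+(-1)^\ell\theta/2$.

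\subsection{The total mass.}
\label{app:mass}
Put $K=\lceil j/2\rceil$, $p=\mu+\half$, $r=\frac{1+\beta}2$ and
\[
H_k=\frac{\Gamma(K+k+p)\,\Gamma(K-k+p)}{(K+k)!\,(K-k)!}\;\frac{\Gamma(|k|+r)}{\Gamma(|k|+1-r)},\qquad|k|\le K .
\]
The number \eqref{eq:w} is $(K+p+k)H_k$ for even $j$ and $(K+k)H_k$ for odd $j$. As $H_k$ is even in $k$, the total mass is $K+p$ or $K$ times $\sum_kH_k$. The terminating very--well--poised ${}_5F_4$ summation \cite[\S4.3]{Bailey}, in the limit where its first parameter tends to $0$, reads
\[
1+2\sum_{k=1}^K\frac{(-K)_k(y)_k(r)_k}{(K+1)_k(1-y)_k(1-r)_k}=\frac{K!\,(1-y-r)_K}{(1-y)_K(1-r)_K}.
\]
For $y=K+p$ the summand is $H_k/H_0$. Therefore
\[
\sum_{k=-K}^KH_k=\mathrm B(p,r)\,\frac{\Gamma(K+p)\,\Gamma(K+p+r)}{K!\;\Gamma(K+1-r)}=\mathrm B(p,r)\,K^{2\mu+\beta}\big(1+O(h)\big),
\]
which gives the value used in \S\ref{sec:BI}.

\end{document}
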